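\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\sq}{\tilde q}
\newcommand{\sqb}{\bar{\tilde q}}
\newcommand{\gl}{\tilde g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\nn}{\nonumber}

\title{Threshold resummation for squark and gluino hadroproduction:\\
three-loop soft exponents and non-relativistic logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the threshold resummation for squark and gluino pair production
beyond the next-to-next-to-leading-logarithmic (NNLL) formulae in current use.
We obtain the soft-gluon exponent at N$^3$LL accuracy for all colour channels.
At this order it is no longer fixed by the total colour charge of the pair. We
also sum to all orders the logarithms $\as(\as\log\beta)^n$ that arise from the
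slow relative motion of the sparticles. They are of NNLL order, but their
resummation has been available for colour-singlet pairs only. We derive it in
closed form for arbitrary colour representations and unequal masses, including
a contribution that is specific to supersymmetry. A single colour invariant
controls both effects. The two-loop hard coefficients and the N$^3$LL
non-relativistic terms, which a complete N$^3$LL cross section also requires,
are not computed.
\end{abstract}

\section{Introduction}

If supersymmetry is realized at the TeV scale, squarks and gluinos are among
the new particles most easily produced at the LHC. With conserved R-parity they
appear in pairs,
\begin{equation}
 pp\;\to\;\sq\sq,\ \sq\sqb,\ \sq\gl,\ \gl\gl ,
\end{equation}
and the mass limits set by the experiments depend on the predicted total rates.
Throughout, top squarks are excluded and the other squarks share one mass.

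The next-to-leading-order corrections to these rates are large \cite{NLO}. Much
of the effect comes from the region where the sparticles have a small velocity
$\beta$. There, soft-gluon emission produces powers of $\log\beta$, which can
be summed to all orders \cite{SCT}, and Coulomb exchange produces powers of
$1/\beta$.

The next-to-leading logarithms (NLL) were summed for $\sq\sqb$ and $\gl\gl$
production in Ref.~\cite{KM}, and for all four processes by Beenakker et al.\
\cite{source}. In an $s$-channel colour basis, wide-angle radiation is then
described by one number per channel, $D_I=-C_I$, with $C_I$ the quadratic
Casimir invariant of the pair. The two-loop coefficient is also proportional to
$C_I$ \cite{BFS1}. It enters the NNLL predictions with Coulomb resummation
\cite{NNLL,BPSW}, whose latest version is Ref.~\cite{fast2}.

Two obstacles to further progress were identified by Piclum and Schwinn in
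their study of top-quark pairs \cite{PS}. The first is the three-loop soft
anomalous dimension for a coloured final state. The relevant loop calculation
has since been done by Liu and Schalch \cite{LS}, and extended to more legs and
more masses in Refs.~\cite{GZ,tripoles}. We are not aware that it has been
turned into resummation coefficients for squarks and gluinos. The second
obstacle appears already at NNLL. Relativistic corrections to the Coulomb
problem generate a series $\as(\as\log\beta)^n$. Apart from running-coupling
effects, present predictions contain only its first term \cite{BCFMS,BPSW}. The
series has been summed for colour-singlet pairs of quarks \cite{PinedaJ,HS} and
of squarks \cite{HRF}. The extension to other representations was left open in
Refs.~\cite{BFS2,PS}.

Here we supply the three-loop soft coefficient, Eq.~(\ref{eq:D3}), and the
all-order sum of the NNLL non-relativistic series, Eq.~(\ref{eq:main}). The
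first result combines published multi-loop input with a colour analysis of all
channels. The second follows the renormalization-group method of
Refs.~\cite{LMR,PinedaJ}. Its new ingredients are the renormalization of the
potentials by dipole radiation from an arbitrary coloured pair, and the effect
of tree-level sparticle--quark interactions.

Section~\ref{sec:res} describes the resummation framework, and the anomalous
dimensions are derived in section~\ref{sec:ad}. Section~\ref{sec:num} lists
their values, and section~\ref{sec:con} contains our conclusions. The longer
calculations are given in four appendices.

\section{Soft-gluon resummation}
\label{sec:res}

Consider the partonic process $ij\to kl$ with sparticle masses $m_3$ and $m_4$.
Let $Q=m_3+m_4$ and $\beta^2=1-Q^2/s$. We take Mellin moments with respect to
$Q^2/s$ and write $\bar N=Ne^{\gamma_E}$ and $L=\log\bar N$. The factorization
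and renormalization scales are set to $Q$. As in the work cited above, the
sparticles are stable and there are $n_f$ massless quark flavours. We treat
$S$-wave production, which dominates at threshold, and assume
$\as\sqrt N\lesssim1$.

Three scales matter: the hard scale $Q$, the relative momentum $Q/\sqrt N$, and
the energy $Q/N$ available for radiation. We start from the factorization into
hard, potential and soft functions of Ref.~\cite{BFS2}, with the evolution
equations given in section~3 of Ref.~\cite{PS}. In Mellin space it reads
\begin{equation}
 \tilde\sigma^{\rm(res)}_{ij\to kl}(N)=\sum_I\tilde\sigma^{(0)}_I(N)\,
 \mathcal C_I\;\Delta_i\,\Delta_j\,\Delta^{\rm(s)}_I\,\Delta^{\rm(nr)}_I ,
 \label{eq:fact}
\end{equation}
where $I$ labels the $s$-channel colour structures. The coefficient
$\mathcal C_I$ contains the hard corrections and the Coulomb factor, each at
its own scale. The large logarithms reside in
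\begin{equation}
 \log\bigl(\Delta_i\Delta_j\Delta^{\rm(s)}_I\Delta^{\rm(nr)}_I\bigr)
 =Lg_1(\as L)+g_2(\as L)+\as g_3(\as L)+\as^2g_4(\as L)+\dots ,
\end{equation}
where $g_3$ and $g_4$ define NNLL and N$^3$LL accuracy.

The factors $\Delta_{i,j}$ are those of Drell--Yan and Higgs production. They
are known at N$^3$LL \cite{singlet,cusp4}. Wide-angle radiation is described by
the soft function of two incoming lightlike Wilson lines and one line at rest.
We divide it by the square roots of the two colour-singlet soft functions, as
in Ref.~\cite{source}, and call the ratio $\bar S_I$. Its $N$-dependence is
\begin{equation}
 \log\Delta^{\rm(s)}_I=\int_Q^{Q/\bar N}\frac{dq}{q}\,D_I\bigl(\as(q)\bigr),
 \qquad D_I=\sum_{n\ge1}\Bigl(\frac{\as}{\pi}\Bigr)^nD_I^{(n)} .
 \label{eq:Ds}
\end{equation}
At N$^3$LL one needs $D^{(3)}_I$.

The last factor in Eq.~(\ref{eq:fact}) evolves the production vertex down to
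the momentum scale,
\begin{equation}
 \log\Delta^{\rm(nr)}_I=\int_Q^{Q/\sqrt{\bar N}}\frac{d\nu}{\nu}\,
 \gamma^{\rm(nr)}_I(\nu).
 \label{eq:Dnr}
\end{equation}
The anomalous dimension, called $\gamma_J$ in Ref.~\cite{PS}, starts at order
$\as^2$. It depends on the potentials between the sparticles, which themselves
run. All of its terms of the form $\as^2[\as\log(\nu/Q)]^n$ contribute to
$g_3$, and these are the terms we determine. When $\Delta^{\rm(nr)}_I$ is used,
it replaces the fixed-order $\as^2\log\beta$ term of Refs.~\cite{BCFMS,BPSW}.

\section{Anomalous dimensions for squark and gluino production}
\label{sec:ad}

\subsection{Kinematics}

The reduced mass and the mass fractions of the pair are
\begin{equation}
 m_r=\frac{m_3m_4}{Q},\qquad x_k=\frac{m_r}{m_k},\qquad \eta=x_3x_4 ,
\end{equation}
so that $x_3+x_4=1$. Sparticle $k=3,4$ has Casimir invariant $C_k$. We set
$\kappa_k=1$ for a gluino and $\kappa_k=0$ for a squark. For two gluinos with
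total spin $S$ we define $\Sigma=\vec\sigma_3\cdot\vec\sigma_4=2S(S+1)-3$, and
otherwise $\Sigma=0$. The coupling $a=\as/4\pi$ obeys
$da/d\log\mu=-2\beta_0a^2-2\beta_1a^3-\dots$, with
\[
 \beta_0=\tfrac{11}3C_A-\tfrac43T_Fn_f,\qquad
 \beta_1=\tfrac{34}3C_A^2-\tfrac{20}3C_AT_Fn_f-4C_FT_Fn_f .
\]

\subsection{Colour factors in the $s$-channel}

For any two particles with colour generators $T_1^a$ and $T_2^a$, define the
hermitian operators
\begin{equation}
 X=T_1^aT_2^a,\qquad F^a=f^{abc}T_1^bT_2^c,\qquad \Phi=F^aF^a .
\end{equation}
The commutation relations give
\begin{equation}
 [X,T_1^a]=-[X,T_2^a]=iF^a,\qquad T_1^aF^a=-T_2^aF^a=\tfrac i2C_AX .
 \label{eq:alg}
\end{equation}
Both $X$ and $\Phi$ commute with the total charge. For equal representations
they also commute with the exchange of the particles, which separates the two
octets in $\mathbf8\otimes\mathbf8$. They are therefore diagonal in the
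$s$-channel basis, and $X=(C_I-C_1-C_2)/2$.

At three loops we shall meet the tripole operator
\begin{equation}
 \cT=f^{ade}f^{bce}\,T_1^aT_2^b\,\tfrac12\{T^c,T^d\},\qquad T=T_1+T_2 .
\end{equation}
Appendix~\ref{app:col} shows that it is not independent of $\Phi$:
\begin{equation}
 \cT=-\Phi-\tfrac14C_A^2X .
 \label{eq:TPhi}
\end{equation}
The same appendix derives the eigenvalues in Table~\ref{tab:col}. They satisfy
the trace identity $\sum_I\dim(I)\,\Phi_I=24\,t_1t_2$, where $t_{1,2}$ are the
Dynkin indices of the two particles.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cc|cc|ccc|ccccc}
 &\multicolumn{2}{c|}{$\mathbf3\otimes\bar{\mathbf3}$}
 &\multicolumn{2}{c|}{$\mathbf3\otimes\mathbf3$}
 &\multicolumn{3}{c|}{$\mathbf3\otimes\mathbf8$}
 &\multicolumn{5}{c}{$\mathbf8\otimes\mathbf8$}\\
 $I$&$1$&$8$&$\bar3$&$6$&$3$&$\bar6$&$15$&$1$&$8_S$&$8_A$&$10,\overline{10}$&$27$\\ \hline
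 $C_I$&$0$&$3$&$\frac43$&$\frac{10}3$&$\frac43$&$\frac{10}3$&$\frac{16}3$&$0$&$3$&$3$&$6$&$8$\\
 $X$&$-\frac43$&$\frac16$&$-\frac23$&$\frac13$&$-\frac32$&$-\frac12$&$\frac12$&$-3$&$-\frac32$&$-\frac32$&$0$&$1$\\
 $\Phi$&$3$&$\frac38$&$1$&$\frac12$&$\frac{33}8$&$\frac98$&$\frac98$&$\frac{27}4$&$\frac{27}8$&$\frac{63}8$&$\frac94$&$\frac{11}4$\\
 $\cT$&$0$&$-\frac34$&$\frac12$&$-\frac54$&$-\frac34$&$0$&$-\frac94$&$0$&$0$&$-\frac92$&$-\frac94$&$-5$
\end{tabular}
\caption{Eigenvalues of the colour operators in SU(3).}
\label{tab:col}
\end{table}

\subsection{The soft anomalous dimension at three loops}

In this subsection the colour operators refer to the two \emph{incoming}
partons. The anomalous dimension of an amplitude with one massive leg is given
through three loops by Eq.~(8) of Ref.~\cite{LS}. We apply it to two massless
partons that produce a state of mass $Q$. The logarithms multiplying $C_I$
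cancel between the dipole terms, leaving
\begin{align}
 {\rm Re}\,\Gamma&=-\tfrac12(C_i+C_j)\,\gamma_{\rm cusp}\log\frac{\mu^2}{Q^2}
 +\gamma^i+\gamma^j+\gamma_I ,\nn\\
 \gamma_I&=C_I\bigl(-2a+\gamma_1a^2+\gamma_2a^3\bigr)+2a^3\,\cT\,\cF(1).
 \label{eq:gammaI}
\end{align}
Here $\cF(y)$ is the tripole function $\cF_{\rm h2}$ of Ref.~\cite{LS}, which
was extracted there from a soft function at cross-section level. The value
$y=1$ corresponds to back-to-back partons. The single-particle coefficients are
\cite{GHKM,BLS}
\begin{align}
 \gamma_1&=C_A\Bigl(\frac{2\pi^2}3-\frac{98}9-4\zeta_3\Bigr)+\frac{40}9T_Fn_f ,\nn\\
 \gamma_2&=C_A^2\Bigl(-\frac{343}9+\frac{304\pi^2}{27}-\frac{22\pi^4}{45}
 -\frac{740\zeta_3}9-\frac{4\pi^2\zeta_3}3+36\zeta_5\Bigr)+\frac{32}{27}T_F^2n_f^2\nn\\
 &\quad+C_AT_Fn_f\Bigl(\frac{356}{27}-\frac{80\pi^2}{27}+\frac{496\zeta_3}9\Bigr)
 +C_FT_Fn_f\Bigl(\frac{110}3-32\zeta_3\Bigr).
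\end{align}
Individual terms of $\cF(y)$ diverge at $y=1$. The limit is taken in
appendix~\ref{app:F}, with the result
\begin{equation}
 \cF(1)=128\zeta_2\zeta_3-176\zeta_5+72\zeta_4-256\,{\rm Li}_4(\tfrac12)
 -\tfrac{32}3\log^42+64\zeta_2\log^22\approx64.17 .
 \label{eq:F1}
\end{equation}
All terms of ${\rm Re}\,\Gamma$ except $\gamma_I$ are shared with the singlet
processes. Scale independence of the cross section thus gives
$d\log\bar S_I/d\log\mu=-2\gamma_I$.

We also need $\bar S_I$ at two loops, including the case $C_i\neq C_j$. By
non-abelian exponentiation \cite{GSW}, the logarithm of the soft function
contains at this order only colour dipoles and the structure
$f^{abc}T_i^aT_j^bT^c$. The latter vanishes by Eq.~(\ref{eq:alg}). The
logarithm is therefore linear in $C_i$, $C_j$ and $C_I$. Reflection of the beam
axis makes the coefficients of $C_i$ and $C_j$ equal, and these terms cancel in
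$\bar S_I$. The coefficient of $C_I$ is fixed by the octet result of Czakon and
Fiedler \cite{CF}. Taking the logarithm of Eqs.~(3.17) and (3.18) of
Ref.~\cite{PS}, we find at $\mu=Q/\bar N$
\begin{equation}
 \log\bar S_I=C_I\bigl(4a+s_2a^2\bigr),\qquad
 s_2=C_A\Bigl(\frac{1568}{27}+\frac{2\pi^2}3+\frac{13\pi^4}{180}-10\zeta_3\Bigr)
 -\frac{640}{27}T_Fn_f .
\end{equation}
Evolving from $Q/\bar N$ to $Q$ and comparing with Eq.~(\ref{eq:Ds}) yields
\begin{equation}
 D_I=2\gamma_I-2C_I\,(\beta_0a^2+\beta_1a^3)(4+2s_2a)+{\cal O}(a^4).
\end{equation}
The first two orders are the known coefficients \cite{source,BFS1},
\[
 D_I^{(1)}=-C_I,\qquad
 D_I^{(2)}=-C_I\Bigl[C_A\Bigl(\frac{115}{36}-\frac{\pi^2}{12}+\frac{\zeta_3}2\Bigr)
 -\frac{11}9T_Fn_f\Bigr].
\]
At third order,
$64D_I^{(3)}=C_I(2\gamma_2-8\beta_1-4\beta_0s_2)+4\cT\cF(1)$, that is,
\begin{align}
 D_I^{(3)}=\frac{\cT\,\cF(1)}{16}+\frac{C_I}{64}\biggl[\,
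 &C_A^2\Bigl(-\frac{82510}{81}+\frac{344\pi^2}{27}-\frac{55\pi^4}{27}
 -\frac{160\zeta_3}9-\frac{8\pi^2\zeta_3}3+72\zeta_5\Bigr)\nn\\
 &+C_AT_Fn_f\Bigl(\frac{59704}{81}-\frac{64\pi^2}{27}+\frac{52\pi^4}{135}
 +\frac{512\zeta_3}9\Bigr)\nn\\
 &+C_FT_Fn_f\Bigl(\frac{316}3-64\zeta_3\Bigr)-\frac{10048}{81}T_F^2n_f^2\biggr].
 \label{eq:D3}
\end{align}
This completes $\Delta_i\Delta_j\Delta_I^{\rm(s)}$ at N$^3$LL. Because of the
first term, $D_I$ is no longer proportional to $C_I$. For example, an octet
pair has three different coefficients, according to whether it comes from
$q\bar q$, from a symmetric gluon pair or from an antisymmetric one.

\subsection{The non-relativistic anomalous dimension}

From here on the colour operators refer to the two \emph{sparticles}. We
describe the pair in potential non-relativistic QCD \cite{pNRQCD} and write
$\alpha=\as(\nu)$. The leading Hamiltonian and the corrections that act on an
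$S$-wave are
\begin{equation}
 H=\frac{p^2}{2m_r}+\frac{\alpha X}r,\qquad
 \delta H=-\frac{(1-3\eta)p^4}{8m_r^3}+\frac{b}{m_rr^2}
 +\frac{c}{2m_r^2}\Bigl\{p^2,\frac1r\Bigr\}+\frac{\pi e}{m_r^2}\,\delta^3(\vec r).
 \label{eq:H}
\end{equation}
At lowest order the dimensionless coefficients are \cite{BPSW}
\begin{gather}
 b=\tfrac14\alpha^2X(C_A+2\eta X),\qquad c=\eta\alpha X,\qquad e=\alpha e_0,\nn\\
 e_0=-X\Bigl(\eta+\tfrac12\sum_k\kappa_kx_k^2+\tfrac23\eta\Sigma\Bigr)+e_{\rm ann}.
 \label{eq:tree}
\end{gather}
The constant $e_{\rm ann}$ stands for the local tree-level four-sparticle
interactions, the annihilation potential of Ref.~\cite{BPSW}. Where it is a
matrix in squark flavour, our formulae apply to each eigenvalue.

\subsubsection{Short-distance behaviour}

The anomalous dimension measures the logarithmic singularity that $\delta H$
induces in the wave function at the origin \cite{LMR}. If
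$\delta\psi(r)=u\,\psi(0)\log r+\dots$ at first order, then
$\gamma^{\rm(nr)}=2u$, since the rate cannot depend on the cutoff $r=1/\nu$.

The $1/r^2$ potential gives $u=2b$, because $\nabla^2\log r=1/r^2$. The Coulomb
Green function behaves as
$G(r,0)=\frac{m_r}{2\pi}(1/r+2m_r\alpha X\log r+\dots)$, so the contact term
gives $u=-\alpha Xe$. In the other two terms we insert $p^2=2m_r(H-\alpha X/r)$.
An operator $\{H-E,f\}$ shifts a solution of energy $E$ by $-f\psi$, which
contains no logarithm. What remains is equivalent to a shift of $b$ by
$-2\alpha Xc-\frac12(1-3\eta)\alpha^2X^2$. Hence
\begin{equation}
 \tfrac12\gamma^{\rm(nr)}=2b-4\alpha Xc-(1-3\eta)\alpha^2X^2-\alpha Xe .
 \label{eq:gnr}
\end{equation}
With Eq.~(\ref{eq:tree}) this is
$\gamma^{\rm(nr)}=\alpha^2(C_AX-2X^2-2Xe_0)$. For $e_{\rm ann}=0$ it agrees
with the coefficient of $\log\beta$ in Eq.~(2.30) of Ref.~\cite{BPSW}.

The logarithm at scale $\nu$ comes from virtual states of momentum $\nu$, whose
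energy is of order $\nu^2/Q$. All gluons with higher energy must therefore be
absorbed into $b$, $c$ and $e$ \cite{LMR,PinedaJ}. We treat first the range
from $\nu^2/Q$ to $\nu$, and then the range from $\nu$ to $Q$.

\subsubsection{Dipole radiation}

Gluons with energy below $\nu$ couple to the multipoles of the pair. The total
charge commutes with all potentials and is removed by a Wilson line, which
gives $\Delta_I^{\rm(s)}$ \cite{BFS2}. The next term is the dipole coupling
$-g_{\rm s}\,d^a\,\vec r\cdot\vec E^a$, with
\begin{equation}
 d^a=x_3T_3^a-x_4T_4^a,\qquad d^2\equiv d^ad^a=x_3^2C_3+x_4^2C_4-2\eta X .
\end{equation}
It is suppressed by $\beta$. The recoil of the pair is suppressed by $\beta^2$.

In hadroproduction a gluon can also connect the pair to an incoming Wilson
line. Such a graph is ultraviolet singular only at the production vertex, so it
does not renormalize the potentials. A single dipole vertex changes the orbital
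angular momentum and drops out of the total rate \cite{BFS2}. The remaining
corrections to the vertex are of order $\as\beta^2$. They involve the operators
$p^2$ and $1/r$, which give no further logarithm on the Coulomb wave function.
They reach order $\beta^0$ only after two Coulomb exchanges, as terms $\as^3L$,
and so belong to $g_4$ \cite{PS}. We thus need only the emission and
reabsorption of a gluon by the dipole.

With a cutoff $\Lambda$ on the gluon energy, second-order perturbation theory
gives the self-energy
\begin{equation}
 -\frac{2\as}{3\pi}\int^\Lambda\!dk\,k^3\;r^id^a\,\frac1{k+H-E}\,r^id^a .
\end{equation}
Its logarithmic dependence on $\Lambda$ is cancelled by the potentials if
\begin{equation}
 \frac{d\,\delta H}{d\log\Lambda}=-\frac{2\as(\Lambda)}{3\pi}\,U,\qquad
 U=r^id^a(H-E)^3r^id^a .
 \label{eq:us}
\end{equation}
The dipole coupling itself does not run at one loop. To see this, consider an
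insertion of $g_{\rm s}\vec E^a$ between static lines in two representations.
The graphs in which the gluon stays on the static lines sum to a multiple of
$C_A$. The two graphs joining $\vec E^a$ to a line have equal poles by time
reflection, so their colour factors also sum to $C_A$. The anomalous dimension
is therefore the same for all representations, and it vanishes for the
singlet--octet transition \cite{PinedaSoto}.

The operator $U$ is evaluated in appendix~\ref{app:U}, by the commutator method
used for singlets in Ref.~\cite{uslog}. Terms with a factor $H-E$ on the far
left or right only redefine the pair field and contribute to $g_4$ \cite{PSig}.
Denoting equality up to such terms by $\simeq$, we obtain
\begin{equation}
 U\simeq\frac{\alpha^3F^a[X,F^a]}r+\frac{\alpha^2(C_AX^2+2\Phi)}{m_rr^2}
 -\frac{\alpha C_AX}{4m_r^2}\Bigl\{p^2,\frac1r\Bigr\}
 +\frac{\pi\alpha X(C_A-2d^2)}{m_r^2}\,\delta^3(\vec r).
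 \label{eq:U}
\end{equation}
The first term is a three-loop correction to the Coulomb potential and is
beyond our accuracy. Inserted into the part of Eq.~(\ref{eq:gnr}) that is
linear in $b$, $c$ and $e$, the other three give $\alpha^2\Upsilon_I$, where
\begin{equation}
 \Upsilon_I=2(C_AX^2+2\Phi)+2C_AX^2-X^2(C_A-2d^2)=4\Phi+X^2\,(3C_A+2d^2).
 \label{eq:Ups}
\end{equation}
Integrating Eq.~(\ref{eq:us}) from $\Lambda=\nu$ down to $\nu^2/Q$ then leads to
\begin{equation}
 \tfrac12\gamma_I^{\rm(nr)}(\nu)=\alpha^2\bigl(\tfrac12C_AX-X^2\bigr)
 -\alpha X\,e(\nu)+\frac{4\alpha^2\,\Upsilon_I}{3\beta_0}
 \log\frac{\as(\nu^2/Q)}{\as(\nu)} ,
 \label{eq:gfull}
\end{equation}
with $e(\nu)$ the contact coefficient at $\Lambda=\nu$.

\subsubsection{Running of the contact potential}

Between $Q$ and $\nu$ the long-range coefficients $b$ and $c$ change only
through $\alpha$. The contact coefficient mixes with two other operators. One
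is the chromomagnetic moment of the gluino, with coefficient $c_F$. The other
is the sparticle--quark operator
\begin{equation}
 \frac{g_{\rm s}^2\,\bar c_k}{8m_k^2}\;\psi_k^\dagger T_k^a\psi_k
 \sum_f\bar q_f\gamma^0T^aq_f ,
 \label{eq:hl}
\end{equation}
into which the Darwin term is absorbed by the gluon equation of motion. The
one-loop evolution equations are
\begin{align}
 \frac{dc_F}{d\log\nu}&=\frac{\alpha}{2\pi}\,C_Ac_F,\qquad
 \frac{d\bar c_k}{d\log\nu}=\frac{\alpha}{12\pi}
 \bigl(13C_A\bar c_k-C_A\kappa_kc_F^2-20C_A-32C_k\bigr),\nn\\
 \frac{de}{d\log\nu}&=\frac{\alpha^2}\pi X\,h,\qquad
 h=-\frac12\sum_kx_k^2\Bigl[\frac23T_Fn_f\bar c_k-\frac83(C_A+C_k)
 -\frac56C_A\kappa_kc_F^2\Bigr]\nn\\
 &\hspace{3.1cm}+\eta\Bigl(2X+\frac{C_A+\beta_0}2\Bigr)
 -\eta\Sigma\Bigl(\frac{7C_A}6-\frac{\beta_0}3\Bigr)c_F^2 .
 \label{eq:rge}
\end{align}
For a singlet quark--antiquark pair, where $C_k=-X=C_F$ and $\kappa_k=1$, these
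are the equations of Refs.~\cite{BM,PinedaL}. The spin-independent part of $h$
for unequal masses can be read off from Eqs.~(30) and (32) of Ref.~\cite{AMP}.
Scalars are covered by switching off the magnetic moment.

The general colour dependence in Eq.~(\ref{eq:rge}) follows from the singlet
case. One-loop graphs for $e$ can only produce $X^2$, $C_kX$, $C_AX$ and
$T_Fn_fX$. The singlet result fixes the last two, and we must decide how its
$C_F^2$ terms divide between the abelian structures $X^2$ and $C_kX$. The
structure $C_kX$ comes from the abelian vertex correction on line $k$. Its only
divergence is in the charge radius and is proportional to $1/m_k^2$. The
structure $X^2$ comes from abelian two-gluon exchange. At order $1/m_k^2$ the
other line is static, and its two orderings sum to a delta function in the loop
energy. The remaining three-dimensional integral has no logarithmic divergence.
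Hence $X^2$ occurs only with $1/(m_3m_4)$, and $C_kX$ only with $1/m_k^2$. The
term $32C_k$ in the equation for $\bar c_k$ is again the charge radius, since
by charge conjugation colour-symmetric two-gluon exchange does not couple to
the vector quark current.

The initial conditions at $\nu=Q$ are $c_F=1$, $e=\as e_0$ and
$\bar c_k=\kappa_k+\xi_k$. For heavy quarks $\xi_k$ vanishes. Sparticles,
however, scatter off light quarks at tree level by exchanging their heavy
partner, and appendix~\ref{app:xi} gives
\begin{equation}
 \xi_{\gl}=\frac{4m_{\gl}^2}{m_{\gl}^2-m_{\sq}^2},\qquad
 \xi_{\sq}=\frac1{N_cn_f}\,\frac{4m_{\sq}^2}{m_{\gl}^2-m_{\sq}^2}.
 \label{eq:xi}
\end{equation}
This treats $|m_{\gl}-m_{\sq}|$ as a hard scale. Our result for
$\Delta_I^{\rm(nr)}$ therefore does not cover nearly degenerate squarks and
gluinos.

Let $z=\as(\nu)/\as(Q)$ and
\begin{equation}
 q_0=1,\qquad q_1=1-\frac{2C_A}{\beta_0},\qquad q_2=1-\frac{13C_A}{6\beta_0},
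 \qquad K_k=\frac{20C_A+32C_k}{13C_A}.
\end{equation}
The solutions of the first line of Eq.~(\ref{eq:rge}) are $c_F^2=z^{q_1-1}$ and
$\bar c_k=K_k+\kappa_kz^{q_1-1}+(\xi_k-K_k)z^{q_2-1}$. Thus
$h=\sum_nh_nz^{q_n-1}$, with
\begin{align}
 h_0&=\frac13\sum_kx_k^2\bigl[4(C_A+C_k)-T_Fn_fK_k\bigr]
 +\eta\Bigl(2X+\frac{C_A+\beta_0}2\Bigr),\nn\\
 h_1&=\Bigl(\frac{5C_A}{12}-\frac{T_Fn_f}3\Bigr)\sum_k\kappa_kx_k^2
 -\eta\Sigma\Bigl(\frac{7C_A}6-\frac{\beta_0}3\Bigr),\nn\\
 h_2&=\frac{T_Fn_f}3\sum_kx_k^2\,(K_k-\xi_k).
\end{align}
Since $\alpha^2\,d\log\nu=-(2\pi/\beta_0)\,\as(Q)\,dz$, we obtain
\begin{equation}
 e(\nu)=\as(Q)\Bigl[e_0-\frac{2X}{\beta_0}\sum_{n=0}^2h_n\frac{z^{q_n}-1}{q_n}\Bigr].
 \label{eq:e}
\end{equation}

\subsubsection{The resummed factor}

We insert Eqs.~(\ref{eq:gfull}) and (\ref{eq:e}) into Eq.~(\ref{eq:Dnr}) and
use $\as(\nu^2/Q)/\as(\nu)=1/(2-z)$. The integrals over $z$ are elementary.
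With $\as=\as(Q)$ and $z$ now at its endpoint, $z=1/(1-\beta_0\as L/4\pi)$, the
result is
\begin{align}
 \log\Delta_I^{\rm(nr)}=-\frac{4\pi\as}{\beta_0}\biggl\{
 &\Bigl(\frac{C_AX}2-X^2\Bigr)(z-1)-Xe_0\log z
 +\frac{2X^2}{\beta_0}\sum_{n=0}^2h_n\,\frac{z^{q_n}-1-q_n\log z}{q_n^2}\nn\\
 &+\frac{4\Upsilon_I}{3\beta_0}\bigl[z-1+(2-z)\log(2-z)\bigr]\biggr\}.
 \label{eq:main}
\end{align}
Its expansion in $\ell=-L/2$, which corresponds to $\log\beta$, begins with
\begin{align}
 \log\Delta_I^{\rm(nr)}&=\as^2\ell\,\bigl(C_AX-2X^2-2Xe_0\bigr)\nn\\
 &\quad-\frac{\as^3\ell^2}\pi\Bigl[\frac{\beta_0}2\bigl(C_AX-2X^2-Xe_0\bigr)
 +X^2(h_0+h_1+h_2)+\frac23\Upsilon_I\Bigr]+\dots
 \label{eq:exp}
\end{align}

Several limits can be compared with the literature. For a singlet
quark--antiquark pair of arbitrary masses, $d^2=C_F$ and $\Phi=C_A^2C_F/4$.
Equation~(\ref{eq:U}) then reproduces the logarithms in Eqs.~(23), (24) and
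(30) of Ref.~\cite{AMP}, and $\Upsilon=C_F(C_A+C_F)(C_A+2C_F)$. For equal
masses and $\xi_k=0$, half of Eq.~(\ref{eq:main}) is the running of the
production current found in Refs.~\cite{PinedaJ,HS}. If $n_f$ is eliminated in
favour of $\beta_0$, the $\beta_0$-independent part of the square bracket in
Eq.~(\ref{eq:exp}) becomes
\[
 C_F\Bigl[\frac32C_F^2+\frac{41-7S(S+1)}{12}C_AC_F+\frac23C_A^2\Bigr],
\]
which is the double logarithm of Ref.~\cite{KP}. One test involves a coloured
state. In $\mathbf3\otimes\bar{\mathbf3}$, the first term of Eq.~(\ref{eq:U})
equals $\pm\frac12C_A\Phi\,\alpha^3/r$ for the singlet and the octet,
respectively. By Table~\ref{tab:col} the octet value is $-1/8$ of the singlet
value, in agreement with Ref.~\cite{PinedaSoto}.

\section{Numerical results}
\label{sec:num}

The numbers in this section follow from the formulae above by direct
substitution. We have not evaluated hadronic cross sections. For SU(3) and
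$n_f=5$,
\begin{equation}
 D_I^{(1)}=-C_I,\qquad D_I^{(2)}=-5.863\,C_I,\qquad
 D_I^{(3)}=-65.01\,C_I+4.010\,\cT .
\end{equation}
Table~\ref{tab:num} lists $D_I^{(3)}$, which depends on the incoming partons,
and $\Upsilon_I$, which depends on the sparticles. For $q\bar q\to\gl\gl$, for
instance, the $q\bar q$ octet entry is combined with the $\gl\gl$ entry $8_A$.
The $gg$ channels $8_A$ and $10$ have no $S$-wave amplitude at Born level
\cite{BPSW} and are included for completeness.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cr|cc}
 $I$&partons&$D_I^{(3)}$&sparticles&$\Upsilon_I$\\ \hline
 $1$&$q\bar q$&$0$&$\sq\sqb$&$884/27$\\
 $8$&&$-198.0$&&$385/216$\\ \hline
 $\bar3$&$qq$&$-84.7$&$\sq\sq$&$80/9$\\
 $6$&&$-221.7$&&$28/9$\\ \hline
 $3$&$qg$&$-89.7$&$\sq\gl$&$147/4+9d^2/2$\\
 $\bar6$&&$-216.7$&&$27/4+d^2/2$\\
 $15$&&$-355.7$&&$27/4+d^2/2$\\ \hline
 $1$&$gg$&$0$&$\gl\gl$&$162$\\
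 $8_S$&&$-195.0$&&$351/8$\\
 $8_A$&&$-213.1$&&$495/8$\\
 $10,\overline{10}$&&$-399.1$&&$9$\\
 $27$&&$-540.1$&&$22$
\end{tabular}
\caption{The three-loop soft coefficient for $n_f=5$ and the dipole
coefficient. For $\sq\gl$ production,
$d^2=(\frac43m_{\gl}^2+3m_{\sq}^2-2Xm_{\sq}m_{\gl})/Q^2$.}
\label{tab:num}
\end{table}

The tripole term changes $D_I^{(3)}$ by up to 4\% in the channels with a Born
$S$-wave. The invariant $\Phi$ matters more in $\Upsilon_I$. The two gluino
octets have the same $C_I$ and the same Coulomb potential, yet their dipole
coefficients differ by about 40\%. Neither can be obtained by rescaling a
singlet result.

As an indication of size, take $\as(Q)=0.08$ and $\bar N=10$, with one-loop
running. Then $D_I^{(3)}$ adds $0.030$ to the exponent for $gg\to\gl\gl$ in the
$\mathbf{27}$ channel. The $\Upsilon_I$ term of Eq.~(\ref{eq:main}) adds
$-0.004$ in that channel and $-0.031$ in the singlet.

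\section{Conclusions}
\label{sec:con}

We have determined two parts of the threshold exponent for squark and gluino
hadroproduction that are missing from the present NNLL predictions.
Equation~(\ref{eq:D3}) raises the soft-gluon exponent to N$^3$LL accuracy in
every colour channel. Equation~(\ref{eq:main}) sums the non-relativistic
logarithms for any colour state and for unequal masses. Within the
factorization (\ref{eq:fact}) it completes the NNLL exponent for $S$-wave
production, provided that squarks and gluinos are not nearly degenerate. Both
results depend on the invariant $\Phi$, evaluated for the incoming partons in
one case and for the sparticles in the other. With $\xi_k=0$ they also apply to
colour-octet top-quark pairs.

These results do not yet amount to a complete N$^3$LL cross section. That
requires the two-loop hard coefficients of supersymmetric QCD, the next order
of $\gamma^{\rm(nr)}_I$ and of the potential function, and the power
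corrections that are enhanced by Coulomb exchange.

\appendix

\section{Colour factors}
\label{app:col}

To prove Eq.~(\ref{eq:TPhi}), define
\[
 G_1^e=f^{ade}T_1^aT^d=\tfrac i2C_AT_1^e+F^e,\qquad
 G_2^e=f^{bce}T_2^bT^c=\tfrac i2C_AT_2^e-F^e .
\]
The ordering $T^cT^d$ in $\cT$ gives $f^{ade}T_1^aG_2^eT^d$. Since $G_2$ is a
colour vector, moving $T^d$ to its left produces a multiple of $T_1^aG_2^a$,
which vanishes by Eq.~(\ref{eq:alg}). Using Eq.~(\ref{eq:alg}) and its
conjugate, we are left with
\[
 G_1^eG_2^e=-\tfrac14C_A^2X-\tfrac i2C_AT_1^eF^e+\tfrac i2C_AF^eT_2^e-\Phi
 =-\tfrac14C_A^2X-\Phi .
\]
The other ordering follows from $1\leftrightarrow2$ and has the same value.

Next let particle 1 be in the fundamental representation of SU($N_c$) or its
conjugate. The Fierz identity reads
$T_1^aYT_1^a=\frac12{\rm tr}_1Y-Y/(2N_c)$, and we have ${\rm tr}_1X=0$ and
${\rm tr}_1X^2=C_2/2$. From $\Phi=-[X,T_1^a][X,T_1^a]$ it follows that
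\begin{equation}
 \Phi=T_1^aX^2T_1^a+C_FX^2-\{X,T_1^aXT_1^a\}=\frac{C_2}4+\frac{N_c}2X^2 .
\end{equation}
This gives the first seven columns of Table~\ref{tab:col}.

For $\mathbf8\otimes\mathbf8$ in SU(3), take $d^a=(T_1^a-T_2^a)/2$. Let $P_J$
project on channel $J$, and let $w_{IJ}$ be the eigenvalue of $d^aP_Jd^a$ in
channel $I$. Equation~(\ref{eq:alg}) implies
\begin{equation}
 \sum_Jw_{IJ}=\frac{3-X_I}2,\qquad \sum_Jw_{IJ}(X_J-X_I)=-\frac32X_I,\qquad
 \sum_Jw_{IJ}(X_J-X_I)^2=\Phi_I .
\end{equation}
The operator $d^a$ reverses the exchange symmetry. A symmetric channel $I$ thus
couples only to $8_A$ and to the decuplets. The first two relations give
$w_{I,8_A}=X_I^2/3$, and the third gives $\Phi_I=X_I^2(9+2X_I)/4$.

For the antisymmetric channels we use $\dim(I)\,w_{IJ}=\dim(J)\,w_{JI}$, which
is the cyclicity of the trace. The weights for $J=(1,8_S,27)$ are
$(\frac38,\frac34,\frac98)$ for $I=8_A$ and $(0,\frac35,\frac9{10})$ for the
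decuplets. Hence $\Phi=\frac{63}8$ and $\frac94$, respectively.

\section{The tripole function at threshold}
\label{app:F}

Equation~(15) of Ref.~\cite{LS} gives $\cF(y)$ in terms of harmonic
polylogarithms of $u=\sqrt y$. Most of them combine into functions of $y$,
because $du/(1-u)-du/(1+u)=dy/(1-y)$ and $du/u=dy/2y$. Separating the
transcendental weights, $\cF=\cF_5+\cF_4$, we have
\begin{align}
 \cF_5&=32H_{1,2,0,0}-96\zeta_4H_1+16H_{2,0,0,0}+16H_{1,0,0,0,0}+64\zeta_3H_{1,0}\nn\\
 &\quad-32\zeta_2(H_{2,0}+H_{1,0,0})+48(\zeta_5+2\zeta_2\zeta_3),\nn\\
 \cF_4&=-16H_{1,0,0,0}+64\zeta_2H_{1,0}
 +128\bigl[H_{-1,1,0,0}(u)+H_{1,-1,0,0}(u)\bigr]\nn\\
 &\quad+96\zeta_3\bigl[H_{-1}(u)-H_1(u)\bigr],
\end{align}
where the argument is $y$ unless shown. At unit argument,
\begin{gather*}
 H_{1,0}=-\zeta_2,\quad H_{1,0,0}=\zeta_3,\quad H_{1,0,0,0}=-\zeta_4,\quad
 H_{1,0,0,0,0}=\zeta_5,\\
 H_{2,0}=-2\zeta_3,\quad H_{2,0,0}=3\zeta_4,\quad H_{2,0,0,0}=-4\zeta_5,\quad
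 H_{-1,0,0}=\tfrac34\zeta_3 .
\end{gather*}
The divergences cancel in two combinations. Integration by parts reduces them
to a standard Euler sum and a standard integral:
\begin{align*}
 H_{1,2,0,0}-3\zeta_4H_1&\to-\int_0^1\frac{dy}y\,H_1H_{1,0,0}
 =-\zeta_2\zeta_3+\sum_{m>n\ge1}\frac1{m^3n^2}=2\zeta_2\zeta_3-\tfrac{11}2\zeta_5,\\
 H_{-1,1,0,0}+H_{1,-1,0,0}-\tfrac34\zeta_3H_1&\to\zeta_3\log2
 -\int_0^1\frac{du}u\log u\,\log(1-u)\log(1+u)\\
 &=\tfrac{27}{16}\zeta_4-2\,{\rm Li}_4(\tfrac12)-\tfrac1{12}\log^42
 +\tfrac12\zeta_2\log^22-\tfrac34\zeta_3\log2 .
\end{align*}
Therefore $\cF_5(1)=128\zeta_2\zeta_3-176\zeta_5$, and $\cF_4(1)$ gives the
remaining terms of Eq.~(\ref{eq:F1}).

\section{The dipole operator}
\label{app:U}

Since $x_3+x_4=1$, Eq.~(\ref{eq:alg}) gives $[X,d^a]=iF^a$ and
$d^aF^a=\frac i2C_AX$. It follows that
\begin{equation}
 d^aXd^a=\bigl(d^2-\tfrac12C_A\bigr)X,\qquad d^aXF^a=\tfrac i2C_AX^2-i\Phi .
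 \label{eq:dXd}
\end{equation}
With $\vec n=\vec r/r$, the time derivative of the dipole is
\begin{equation}
 v^{ia}=i[H,r^id^a]=\frac{d^ap^i}{m_r}-\alpha F^an^i ,
\end{equation}
and $U\simeq v^{ia}(H-E)v^{ia}$. There are three contributions.

For the term with two momenta we use
$p^i(H-E)p^i\simeq-2\pi\alpha X\delta^3(\vec r)$ and
$p^ir^{-1}p^i=\frac12\{p^2,r^{-1}\}-2\pi\delta^3(\vec r)$. Then
\begin{align}
 d^ap^i(H-E)\,d^ap^i&=d^2\,p^i(H-E)p^i-\tfrac12\alpha C_AX\,p^ir^{-1}p^i\nn\\
 &\simeq\pi\alpha X(C_A-2d^2)\,\delta^3(\vec r)-\tfrac14\alpha C_AX\{p^2,r^{-1}\}.
\end{align}
For the mixed term, Eq.~(\ref{eq:dXd}) gives
\[
 d^ap^i(H-E)F^an^i=\tfrac i2C_AX\,p^i(H-E)n^i-i\alpha\Phi\,p^i\frac{n^i}r .
\]
Here $p^i(H-E)n^i\simeq[p^i,H]\,n^i=i\alpha X/r^2$. Adding the hermitian
conjugate and using $[p^i,n^i/r]=-i/r^2$, we find
\begin{equation}
 d^ap^i(H-E)F^an^i+{\rm h.c.}\simeq-\frac{\alpha\,(C_AX^2+\Phi)}{r^2}.
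\end{equation}
Finally, $n^i(H-E)n^i\simeq(\partial_jn^i)^2/(2m_r)=1/(m_rr^2)$, so that
\begin{equation}
 F^an^i(H-E)F^an^i\simeq\frac\Phi{m_rr^2}+\frac{\alpha F^a[X,F^a]}r .
\end{equation}
Adding the three results with the weights $1/m_r^2$, $-\alpha/m_r$ and
$\alpha^2$ gives Eq.~(\ref{eq:U}).

\section{Sparticle--quark operators at tree level}
\label{app:xi}

The operator (\ref{eq:hl}) is a contact potential
$-g_{\rm s}^2\bar c_kY/(8m_k^2)$, where $Y=T_k^aT_q^a$ refers to the sparticle
and a light quark or antiquark. We match it to forward scattering at small
quark energy $\omega$. The chiral quark--squark--gluino vertex has strength
$\sqrt2g_{\rm s}T^a$. Summed over the gluino spin, its square is
$4g_{\rm s}^2m_k\omega$ times a colour factor. The normalization of the states
divides this by $4m_k\omega$.

A squark and the antiquark of the same flavour and chiral field scatter through
an $s$-channel gluino. The colour factor is half the octet projector,
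$(Y+C_F)/N_c$, and the potential is
\begin{equation}
 \frac{g_{\rm s}^2\,(Y+C_F)}{N_c\,(m_{\sq}^2-m_{\gl}^2)} .
\end{equation}
It involves one of the $2n_f$ chiral quark fields. Projecting on the
flavour-singlet vector current therefore gives a factor $1/(2n_f)$, and we
obtain $\xi_{\sq}$ in Eq.~(\ref{eq:xi}).

A gluino scatters off any light quark through an $s$-channel and a $u$-channel
squark. Let $a$ and $b$ be its initial and final colour. The spin-independent
parts of the two graphs have opposite signs, since crossing sends
$\omega\to-\omega$. With a factor $\frac12$ from the spin average, the
potential is
\begin{equation}
 \frac{g_{\rm s}^2\,(T^bT^a-T^aT^b)}{2(m_{\gl}^2-m_{\sq}^2)}
 =-\frac{g_{\rm s}^2\,Y}{2(m_{\gl}^2-m_{\sq}^2)} ,
\end{equation}
which gives $\xi_{\gl}$.

The matching also produces operators with other spin, colour or flavour
structures. These do not enter Eq.~(\ref{eq:rge}). Closing the quark line on a
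gluon selects the flavour-singlet, colour-octet vector current. Gluon exchange
with a static line conserves the sparticle spin and the Dirac structure. Its
ultraviolet pole is the same for all four attachments, so it is proportional to
the $t$-channel Casimir invariant and does not mix colour structures.

\end{document}
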